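# Symmetry-protected transport at arbitrarily strong modulation in the two-dimensional Aubry–André model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the non-separable two-dimensional Aubry–André model show states that spread along weakly modulated lattice lines even when the potential is strong. We prove that a conducting channel survives the coupling between lines at every modulation strength and on every length scale. When the potential vanishes on a line, the model has a chiral symmetry involving the reflection in that line, and this symmetry changes sign under translation along it. As a result, $W\times L$ samples centred on the line have a zero-energy conductance of mean at least $c/(WL)$ and of typical value at least $e^{-C\sqrt{WL}}$, with explicit constants. Ribbons of any odd width have infinite localisation length and unbounded spreading. In the infinite plane, either dynamical localisation fails or zero energy is infinitely degenerate. For arbitrary phases of the potential, the ribbon localisation length is unbounded as a function of position.

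## I. Introduction

Quasiperiodic potentials can localise waves without any randomness. In the Aubry–André chain, this happens throughout the spectrum above a critical modulation [1,2]. In two dimensions, Bourgain, Goldstein and Schlag proved localisation at strong coupling, for most frequencies, for analytic potentials that are not constant on any horizontal or vertical line of the phase torus [3]; see also Ref. [4]. Potentials with such degeneracies are much less well understood [5].

An important degenerate example is the two-dimensional Aubry–André (2DAA) model of Szabó and Schneider [6]. In units of the hopping, it reads

$$
\begin{aligned}
(H\psi)_{nm}&=-\psi_{n+1,m}-\psi_{n-1,m}-\psi_{n,m+1}-\psi_{n,m-1}-V_{nm}\psi_{nm},\\
V_{nm}&=2\lambda\cos[2\pi(\beta n+\theta)]\cos[2\pi(\beta m+\phi)],
\end{aligned}\tag{1}
$$

with $\beta$ irrational and $\lambda\ge0$. Reference [6] takes $\beta=1/\sqrt2$ and $\theta=\phi=0$. It finds numerically that some states remain extended along weakly modulated lines for $\lambda\gg2$, and explains this by treating each line as an isolated chain. Such lines have since been studied in interacting systems [7,8] and in Chern insulators [9]. In particular, Ref. [7] simulates lines on which the potential is tuned to zero.

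To our knowledge, it has not been shown that any of this transport survives on large scales. The isolated-chain picture cannot be made exact by expanding in $1/\lambda$. Wherever the second cosine in (1) is of order $1/\lambda$, a whole row is resonant with the line, and such rows recur with a density of order $1/\lambda$. The $239\times239$ lattice simulated at $\lambda=40$ in Ref. [6] contains only four extended lines in each direction.

Here we avoid perturbation theory altogether. We show that a line of vanishing potential obstructs localisation at zero energy in the fully coupled model, for every $\lambda$. Section II bounds the conductance from below for all sample sizes, and Sec. III treats the dynamics. Section IV draws the consequences for arbitrary phases, including those of Ref. [6].

The mechanism is related to the delocalised band centre of random-hopping wires with an odd number of channels [10,11], for which rigorous treatments of the index and of localisation are given in Refs. [12,13]. The idea that an average symmetry can pin a system between two topological phases comes from statistical topological insulators [14,15]. What we add is the symmetry that brings the on-site potential (1) into this class, deterministic bounds that remain useful as the width grows, and an index argument for the infinite plane.

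## II. A conducting channel at strong modulation

Until Sec. IV we set $\theta=-1/4$, so that

$$V_{nm}=2\lambda\sin(2\pi\beta n)\cos[2\pi(\beta m+\phi)].$$

We call $n=0$ the *null line*. We consider the plane and the ribbons $|n|\le N$, of width $W=2N+1$, with open sides. Angular brackets denote averages over $\phi\in\mathbb R/\mathbb Z$.

Define

$$(\Gamma\psi)_{nm}=(-1)^{n+m}\psi_{-n,m},\qquad(\tau\psi)_{nm}=\psi_{n,m+1}.$$

The sign factor in $\Gamma$ reverses the hopping, and the reflection reverses the potential. Therefore

$$\Gamma H\Gamma=-H,\qquad \tau\Gamma\tau^{-1}=-\Gamma,\qquad \tau H_\phi\tau^{-1}=H_{\phi+\beta}.\tag{2}$$

These relations suggest that a localised system would have to choose between two phases which are exchanged by a translation. The following fact prevents such a choice.

**Lemma 1.** *If two disjoint measurable sets of phases are exchanged by $\phi\mapsto\phi+\beta$, both have measure zero.*

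*Proof.* Each set is invariant under the ergodic rotation by $2\beta$, so it has measure $0$ or $1$. The two measures are equal, and their sum is at most $1$. ∎

Consider the sample $|n|\le N$, $1\le m\le L$. We attach leads by continuing each column, at both ends, as an independent chain with unit hopping and no potential. Let $g_L(\phi)$ be the Landauer conductance at $E=0$, in units of $e^2/h$. Moving the sample by one row replaces $\phi$ with $\phi+\beta$. Put

$$\ell=\operatorname{arsinh}(1+\lambda),\qquad g_0=\operatorname{sech}^2\ell=\frac1{1+(1+\lambda)^2}.$$

**Theorem 1.** *Let $\lambda\ge0$ and let $W$ be odd.*

*(a) Let $\beta=1/\sqrt2$. For every $L$ and every $\phi$, at least one of any $40WL$ consecutive positions of the sample has $g_L\ge g_0$. In particular,*

$$\langle g_L\rangle\ge\frac{g_0}{40\,WL}.\tag{3}$$

*(b) Let $\beta=1/\sqrt2$. For every $L$,*

$$\big\langle\max(0,-\ln g_L)\big\rangle\le2\ell+10\sqrt{\ell\,WL}.\tag{4}$$

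*(c) For every irrational $\beta$ and almost every $\phi$, $\limsup_{L\to\infty}g_L(\phi)>0$. The ribbon therefore has a vanishing Lyapunov exponent at $E=0$.*

These bounds apply to two-dimensional samples as well as to wires. For squares, (3) shows that the mean conductance falls no faster than $L^{-2}$. This is not merely the effect of a few exceptional samples. At fixed aspect ratio $W/L$, (4) limits the typical decay rate of the conductance to $10\sqrt{\ell W/L}$ as $L\to\infty$, and this can be made as small as we wish. An insulator with localisation length $\xi$ would instead have the rate $2/\xi$ at every aspect ratio.

To prove the theorem, let $h(\phi+m\beta)$ be the $W\times W$ Hamiltonian of row $m$. It is real and symmetric, with $\|h\|\le2+2\lambda$. At zero energy, the vector $(\psi_m,\psi_{m-1})$ of two consecutive rows is propagated by

$$A=\begin{pmatrix}h&-1\\1&0\end{pmatrix},\qquad M_L(\phi)=A(\phi+L\beta)\cdots A(\phi+\beta).$$

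Diagonalising $h$ shows that $\|A^{\pm1}\|\le e^{\ell}$, independently of $W$.

The single-row operator $(\gamma\psi)_n=(-1)^n\psi_{-n}$ anticommutes with $h$. Define

$$\Sigma=\begin{pmatrix}\gamma&0\\0&-\gamma\end{pmatrix},\qquad\mathcal J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

Direct multiplication gives

$$\Sigma A=-A\Sigma,\qquad\Sigma\mathcal J=-\mathcal J\Sigma,\qquad A^\top\mathcal JA=\mathcal J.$$

Thus both $A$ and $\mathcal J$ exchange the two $W$-dimensional eigenspaces $Y_\pm$ of $\Sigma$. The matrix $M_L^\top M_L$ preserves these spaces and satisfies

$$(M_L^\top M_L)^{-1}=\mathcal JM_L^\top M_L\mathcal J^{-1}.$$

If $s_1\ge\dots\ge s_W$ are the singular values of $M_L|_{Y_+}$, those of $M_L|_{Y_-}$ are consequently $1/s_j$.

Since $W$ is odd, there is a well-defined *median exponent*

$$x_L(\phi)=\ln s_{N+1}.$$

It is continuous in $\phi$, and its counterpart on $Y_-$ is $-x_L(\phi)$.

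The lead modes at $E=0$ are $(\pm i)^m$. The map from their amplitudes to $(\psi_m,\psi_{m-1})$ is $\sqrt2$ times a unitary matrix. Hence $M_L$ has the same singular values as the flux-normalised transfer matrix, and the standard transmission formula [16] gives

$$g_L=\sum_{j=1}^W\operatorname{sech}^2(\ln s_j)\ \ge\ \operatorname{sech}^2x_L.\tag{5}$$

Multiplying a matrix by $A$ changes the logarithm of each singular value by at most $\ell$. We can lengthen the sample at either end:

$$M_{L+1}(\phi)=A(\phi+(L+1)\beta)\,M_L(\phi)=M_L(\phi+\beta)\,A(\phi+\beta).$$

In the last product, $A$ first maps $Y_+$ onto $Y_-$, which reverses the sign of the median exponent. Therefore

$$|x_{L+1}(\phi)-x_L(\phi)|\le\ell,\qquad|x_{L+1}(\phi)+x_L(\phi+\beta)|\le\ell.\tag{6}$$

Combining the two gives our central inequality,

$$|x_L(\phi)+x_L(\phi+\beta)|\le2\ell.\tag{7}$$

Its right-hand side depends on neither $W$ nor $L$.

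*Proof of Theorem 1(a).* The function $\det[(M_L^\top M_L-1)|_{Y_+}]$ is a trigonometric polynomial in $\phi$ of degree at most $2WL$. If it vanishes identically, then some $s_j$ equals $1$ at every phase, and $g_L\ge1$. Otherwise it has at most $4WL$ zeros, which include all zeros of $x_L$. There is then a closed arc $I$ of length at least $1/(4WL)$ on which $x_L$ does not change sign.

Let $q$ be the smallest continued-fraction denominator of $2\beta$ with $q\ge8WL$. Any $q$ consecutive points of an orbit of the rotation by $2\beta$ meet every closed arc of length $2/q$. Among the phases $\phi+j\beta$ with $0\le j<2q$, the arc $I$ therefore contains one with even $j$ and one with odd $j$.

It follows that the numbers $x_L(\phi+j\beta)$ cannot alternate strictly in sign, so two consecutive ones have a non-negative product. By (7), one of these two has modulus at most $\ell$. By (5), the corresponding sample has $g_L\ge g_0$.

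For $2\beta=\sqrt2$, the denominators $1,2,5,12,29,\dots$ have successive ratios at most $5/2$. Hence $2q\le40WL$. Averaging the inequality $\sum_{j=0}^{40WL-1}g_L(\phi+j\beta)\ge g_0$ gives (3). ∎

Part (b) follows from a Fourier analysis of (7), given in Appendix A.

*Proof of Theorem 1(c).* Let $\Omega_\pm$ be the sets of phases at which $x_L\to\pm\infty$. By the second inequality in (6), they are exchanged by $\phi\mapsto\phi+\beta$, so both are null by Lemma 1.

If $g_L(\phi)\to0$, then $|x_L(\phi)|\to\infty$ by (5). The first inequality in (6) then forces $x_L$ to have a fixed sign for large $L$, so $\phi\in\Omega_+\cup\Omega_-$. This proves the first statement. Finally, if no Lyapunov exponent vanished, the sum in (5) would decay exponentially for almost every $\phi$. ∎

## III. Dynamics

Cold-atom experiments measure expansion more readily than conductance. We write $\mathbf r=(n,m)$ and $U_t=e^{-itH}$, and consider

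$$\varrho_T(\mathbf r'|\mathbf r)=\frac1T\int_0^T|\langle\mathbf r'|U_t|\mathbf r\rangle|^2\,dt.$$

This is the finite-time version of the diagonal ensemble used in Ref. [6]. In this section, $\lambda\ge0$ and the irrational $\beta$ are arbitrary.

On a ribbon, let $\mathcal N_T$ be the sum of $\varrho_T(\mathbf r'|\mathbf r)$ over all ordered pairs of sites on opposite sides of the cut between rows $-1$ and $0$. If one half of the ribbon is initially filled with fermions, $\mathcal N_T/2$ is the time-averaged number that have crossed the cut.

**Theorem 2.** *On every ribbon of odd width centred on the null line, $\mathcal N_T\to\infty$ as $T\to\infty$ for almost every $\phi$. The mean displacement from row $0$ also diverges:*

$$\sum_{|n|\le N}\Big\langle\sum_{n',m'}|m'|\,\varrho_T(n',m'|n,0)\Big\rangle\longrightarrow\infty.\tag{8}$$

In the plane, we measure spreading by

$$S_p(T)=\sum_{\mathbf r}(1+|\mathbf r|)^{-p}\sum_{\mathbf r'}|\mathbf r'-\mathbf r|^p\,\varrho_T(\mathbf r'|\mathbf r),\qquad p>2.$$

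**Theorem 3.** *In the infinite plane, at least one of the following holds.*

*(i) For almost every $\phi$ and every $p>2$, $S_p(T)\to\infty$ as $T\to\infty$.*

*(ii) For almost every $\phi$, zero is an eigenvalue of infinite multiplicity.*

Alternative (i) is a strong failure of dynamical localisation. Semi-uniform exponential localisation [17] bounds the $p$th moment of a packet started at $\mathbf r$, for all times, by a power of $\ln(2+|\mathbf r|)$. Alternative (i) rules out even a bound $C(1+|\mathbf r|)^\kappa$ with $\kappa<p-2$.

Alternative (ii) describes an exactly flat band. We have not been able to exclude it in the plane. The symmetries alone cannot do so, since the sites of the null line form such a band when the hopping is switched off.

Both theorems rest on one obstruction. Let $Q=\operatorname{sgn}H$, and introduce the unitary multiplication operators

$$F_a(n,m)=\frac{n+i(m-a+\frac12)}{|n+i(m-a+\frac12)|},\qquad a=0,1.$$

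**Proposition 1.** *On a ribbon or in the plane, the phases at which $\ker H=0$ and $[F_0,Q]$ is compact form a set of measure zero.*

**Proposition 2.** *Fix $\phi$. On a ribbon, $[F_0,Q]$ is compact if $\liminf_{T\to\infty}\mathcal N_T<\infty$. In the plane, it is compact if $\liminf_{T\to\infty}S_p(T)<\infty$ for some $p>2$.*

These are proved in Appendices B and C.

*Proof of Theorems 2 and 3.* Let $P_0$ project onto $\ker H$, and let $\chi_m$ project onto row $m$. By (2), $\operatorname{Tr}P_0$ is invariant under $\phi\mapsto\phi+\beta$, so it is almost surely constant. All terms of

$$\langle\operatorname{Tr}P_0\rangle=\sum_m\langle\operatorname{Tr}\chi_mP_0\rangle$$

are equal, so this constant is $0$ or $\infty$. If it is $0$, Propositions 1 and 2 give the stated divergence of $\mathcal N_T$ or $S_p(T)$. This proves Theorem 3.

On a ribbon, a solution of $H\psi=0$ is determined by two rows. Thus $\operatorname{Tr}P_0\le2W$, and the constant must be $0$. A displacement by $m'$ rows crosses the cut from exactly $|m'|$ starting rows, so the left-hand side of (8) equals $\langle\mathcal N_T\rangle$. Fatou's lemma now gives (8). ∎

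## IV. Generality of the effect

### A. Arbitrary phases

The choice $\theta=0$ of Ref. [6] has no exact null line, but it has lines that approximate one arbitrarily well. This is enough to exclude any uniform bound on localisation.

**Corollary.** *Fix any $\theta$, any $\lambda\ge0$, an irrational $\beta$ and an odd width $W$. For every $R>0$, there is a set of columns $n_0$ of positive density such that the ribbon $|n-n_0|\le N$ has the following properties.*

*(a) Its localisation length at $E=0$, defined as the inverse of its smallest non-negative Lyapunov exponent, exceeds $R$.*

*(b) Its mean displacement, defined as in (8), exceeds $R$ at some $T$.*

*For $\beta=1/\sqrt2$ and every $L$, there is likewise a set of columns of positive density on which (3) and (4) hold up to a factor of two.*

*Proof.* The ribbon centred on $n_0$ is the ribbon centred on $0$ with phase $\theta+n_0\beta$. These phases are equidistributed, so it suffices to prove each statement for phases in a neighbourhood of $-1/4$.

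Avila, Jitomirskaya and Sadel proved that every Lyapunov exponent of an analytic matrix cocycle over an irrational circle rotation depends continuously on the cocycle [18]. Together with Theorem 1(c), this gives (a).

At fixed $T$, the mean displacement is a sum of non-negative continuous functions of $\theta$, and is therefore lower semicontinuous. Theorem 2 then gives (b). The last statement follows because $g_L$ is positive and jointly continuous in $\theta$ and $\phi$. ∎

The same continuity theorem shows that, at fixed width, the localisation length diverges as $(E,\theta)\to(0,-1/4)$. Exchanging $n$ and $m$ gives all the corresponding results for horizontal lines.

### B. Other frequencies and disorder

Theorem 1(a) holds for every irrational $\beta$ if $40WL$ is replaced with the number $2q$ from its proof. For Diophantine $\beta$, this is again polynomial in $WL$.

Theorems 1(c), 2 and 3 do not use the cosine form of the potential. Their proofs only require that $V$ be real and bounded, odd in $n$, and stationary in $m$, with the shift by two rows ergodic. They therefore survive the addition of bounded random disorder $w_{nm}$ of any strength, provided that $w_{-n,m}=-w_{nm}$ and that the variables with $n\ge1$ are independent and identically distributed. Generic disorder breaks (2), and we make no claim about that case.

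## V. Conclusion

We have shown that strong modulation never removes the zero-energy channel on a null line of the 2DAA model. The coupling to all neighbouring lines and the scattering at every crossing are included exactly. For this channel, the finite-size evidence of Ref. [6] is thus replaced by a theorem valid for all couplings and sample sizes.

The protection we have found is specific to the band centre. For generic phases it yields unbounded, rather than infinite, localisation lengths. Our results do not establish that the transport is ballistic, or that localised and extended states coexist over an interval of energies. These questions remain open here, as does the exclusion of the flat band in Theorem 3.

## Appendix A: Typical conductance

We prove Theorem 1(b). The method combines subharmonicity with approximate invariance under the rotation, following Bourgain and Goldstein [19]. Write $x=x_L$, and let $\hat x_j$ be its Fourier coefficients.

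Put $u_k=\sum_{i\le k}\ln s_i=\ln\|\wedge^k(M_L|_{Y_+})\|$, so that $x=u_{N+1}-u_N$. The matrix $M_L$ is a Laurent polynomial in $z=e^{2\pi i\phi}$ with powers between $-L$ and $L$. Hence

$$v(z)=\ln\|z^{kL}\wedge^k(M_L(z)|_{Y_+})\|$$

is subharmonic in $\mathbb C$, equals $u_k$ on the unit circle, and is at most $2kL\ln^+|z|+\mathrm{const}$. Its Riesz representation is

$$v(z)=\mathrm{const}+\int\ln\frac{|z-w|}{\max(1,|w|)}\,d\mu(w),\qquad\mu(\mathbb C)\le2kL.$$

For $j\ne0$, the $j$th Fourier coefficient of $\ln|e^{2\pi i\phi}-w|$ has modulus at most $1/(2|j|)$. That of $u_k$ is therefore at most $kL/|j|$, and

$$|\hat x_j|\le\frac{WL}{|j|},\qquad j\ne0.\tag{A1}$$

Let $d(\cdot)$ denote the distance to the nearest integer. We have $|1+e^{2\pi ij\beta}|\ge4\,d(j\beta-\frac12)$. Equation (7) and Parseval's identity then give

$$|\hat x_0|\le\ell,\qquad\sum_j16\,d(j\beta-\tfrac12)^2\,|\hat x_j|^2\le4\ell^2.\tag{A2}$$

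Fix $s>0$, and call $j\ne0$ resonant if $d(j\beta-\frac12)<s$. By (A2), the non-resonant indices $j\neq0$ contribute at most $\ell^2/(4s^2)$ to $\langle x^2\rangle$.

For resonant indices we use $d(k\sqrt2)\ge1/(3|k|)$ for integers $k\neq0$, which follows from $|2k^2-k'^2|\ge1$ for all integers $k'$. A resonant $j$ satisfies $d(j\sqrt2)<2s$, so $|j|>1/(6s)$. Two distinct resonant indices satisfy $d((j-j')\sqrt2)<4s$, so $|j-j'|>1/(12s)$.

The $k$th positive resonant index thus exceeds $k/(12s)$, and the negative ones obey the same bound in modulus. By (A1), the resonant indices contribute at most

$$2(WL)^2(12s)^2\,\frac{\pi^2}6=48\pi^2(WLs)^2.$$

Minimising over $s$ gives

$$\langle x^2\rangle\le\ell^2+4\sqrt3\,\pi\,\ell\,WL\le\ell^2+22\,\ell\,WL.$$

Equation (5) implies $-\ln g_L\le2|x|$, and the Cauchy–Schwarz inequality yields (4). ∎

## Appendix B: The index obstruction

We prove Proposition 1. The operators $F_a$ are the flux-insertion operators familiar from the quantum Hall effect [20]. We use them to twist the chiral symmetry.

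Let $\mathcal C$ be the set of phases in the proposition. The difference $F_1-F_0$ vanishes at infinity and is therefore compact. Also, $\tau F_1\tau^{-1}=F_0$. Hence $\mathcal C$ is invariant under $\phi\mapsto\phi\pm\beta$. For $\phi\in\mathcal C$, the operator $Q$ is real, self-adjoint and unitary, and it anticommutes with $\Gamma$.

*Definition of the index.* Since $\Gamma F_a\Gamma=-\bar F_a$, the operator

$$\Gamma_a=-i\Gamma F_a$$

is self-adjoint and unitary. Put $P_a^\pm=(1\pm\Gamma_a)/2$ and $Q_a=\bar F_aQF_a$. Then $\Gamma_aQ\Gamma_a=-Q_a$, so

$$\tfrac12(Q+Q_a)=B_a+B_a^\dagger,\qquad B_a=P_a^-QP_a^+.$$

The left-hand side differs from the unitary $Q$ by a compact operator. Thus $B_a$ is a Fredholm operator from $\operatorname{Ran}P_a^+$ to $\operatorname{Ran}P_a^-$. Its index

$$\nu_a(\phi)=\dim\ker B_a-\dim\ker B_a^\dagger$$

is measurable, being a difference of traces of spectral projections of measurable families of operators.

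*The index is even.* It has the parity of $\dim\mathcal K$, where $\mathcal K=\ker(Q+Q_a)$. The identity $(Q+Q_a)Q=Q_a(Q+Q_a)$ shows that $Q$ preserves $\mathcal K$.

The antiunitary map $\Theta\psi=\bar F_a\bar\psi$ squares to $1$. Because $Q$ is real, it satisfies $\Theta Q=Q_a\Theta$ and $\Theta Q_a=Q\Theta$. It therefore preserves $\mathcal K$. On that space $Q_a=-Q$, so $\Theta$ exchanges the $+1$ and $-1$ eigenspaces of $Q$ within $\mathcal K$. Hence $\dim\mathcal K$ is even.

*Moving the flux changes the index by two.* For $n\ne0$, write $F_1=F_0e^{i\vartheta}$ with $|\vartheta|<\pi$, and set $\vartheta=0$ on the null line. The function $\vartheta$ is odd in $n$ and vanishes at infinity. The unitary $\mathcal U=e^{i\vartheta/2}$ thus differs from $1$ by a compact operator, and

$$\mathcal U^\dagger\Gamma_0\,\mathcal U=-i\Gamma F_0e^{i\vartheta}.$$

Replacing $\Gamma_0$ with this operator leaves the index unchanged, because $\mathcal UQ\,\mathcal U^\dagger-Q$ is compact.

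The new operator coincides with $\Gamma_1$ except on the single site $(0,0)$. There it equals $+1$, whereas $\Gamma_1$ equals $-1$. Passing to $\Gamma_1$ removes one dimension from the domain of the Fredholm operator and adds one to its target. Consequently,

$$\nu_1(\phi)=\nu_0(\phi)-2.\tag{B1}$$

*Translation reverses the index.* By (2), $\tau\Gamma_1\tau^{-1}=-\Gamma_0$ and $\tau Q(\phi)\tau^{-1}=Q(\phi+\beta)$. Reversing the sign of $\Gamma_0$ replaces $B_0$ with its adjoint, so $\nu_1(\phi)=-\nu_0(\phi+\beta)$. With (B1), this gives

$$\nu_0(\phi)+\nu_0(\phi+\beta)=2.\tag{B2}$$

Since $\nu_0$ is even, $\mathcal C$ is the disjoint union of the sets where $\nu_0\le0$ and where $\nu_0\ge2$. By (B2), the rotation by $\beta$ exchanges these sets. Lemma 1 shows that $\mathcal C$ has measure zero. ∎

## Appendix C: Bounded spreading implies compactness

We prove Proposition 2, writing $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

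**Lemma 2.** *Let $f$ be a bounded function on the lattice, and let $T_k\to\infty$. Suppose that for every $\epsilon>0$ there is a measurable decomposition $[f,U_t]=X_t+Z_t$ with*

$$\|X_t\|\le\epsilon,\qquad\sup_k\frac1{T_k}\int_0^{T_k}\|Z_t\|_2^2\,dt<\infty.$$

*Then $[f,Q]$ is compact.*

*Proof.* The averages $f_T=T^{-1}\int_0^TU_t^\dagger fU_t\,dt$ satisfy $\|[H,f_T]\|\le2\|f\|/T$. A weak limit point $f_\infty$ of the sequence $f_{T_k}$ therefore commutes with $H$, and hence with $Q$. Moreover,

$$f_{T_k}-f=\frac1{T_k}\int_0^{T_k}U_t^\dagger[f,U_t]\,dt.$$

This is the sum of an operator of norm at most $\epsilon$ and an operator whose Hilbert–Schmidt norm is bounded uniformly in $k$. Both bounds pass to weak limits along a subsequence. Thus $f_\infty-f$ lies within $\epsilon$ of a Hilbert–Schmidt operator for every $\epsilon$, and is compact. So is $[f,Q]=[f-f_\infty,Q]$. ∎

*Ribbons.* Take $f$ to be the indicator function of $m\ge0$, and set $X_t=0$. The time average of $\|[f,U_t]\|_2^2$ is exactly $\mathcal N_T$, so Lemma 2 shows that $[f,Q]$ is compact. On a ribbon, $F_0-i(2f-1)$ vanishes at infinity. Hence $[F_0,Q]$ is compact as well.

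*The plane.* Take $f=F_0$. Divide the plane into $K\ge4$ sectors of angle $\alpha=2\pi/K$ around $\mathbf r_0=(0,-\frac12)$, with projections $\Pi_j$ indexed modulo $K$. Let $f_K$ be constant on each sector, with the value that $f$ takes on its bisector. Then $\|f-f_K\|\le\alpha/2$. Split the evolution as

$$U_t=U_t'+U_t'',\qquad U_t'=\sum_{b=-1}^{1}\sum_j\Pi_{j+b}U_t\Pi_j,$$

and set

$$X_t=[f-f_K,U_t]+[f_K,U_t'],\qquad Z_t=[f_K,U_t''].$$

The first commutator in $X_t$ has norm at most $\alpha$. In the second, the terms with $b=0$ vanish. For each of $b=\pm1$, the blocks have mutually orthogonal domains and ranges, and each has norm at most $\alpha$. Hence $\|X_t\|\le3\alpha$.

The operator $U_t''$ only connects sites in non-adjacent sectors. Such sites satisfy

$$|\mathbf r'-\mathbf r|\ge|\mathbf r-\mathbf r_0|\sin\alpha\ge\tfrac14(1+|\mathbf r|)\sin\alpha.$$

Markov's inequality then gives

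$$\frac1T\int_0^T\|Z_t\|_2^2\,dt\le4\Big(\frac4{\sin\alpha}\Big)^pS_p(T).$$

Since $\alpha$ can be arbitrarily small, Lemma 2 applies along any sequence $T_k\to\infty$ on which $S_p$ is bounded. ∎
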